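\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
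\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Log Fano varieties with odd torsion]{Smooth log Fano varieties with odd torsion\\ in the third cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth log Fano varieties whose third cohomology group has torsion subgroup $\ZZ/3$. The basic example is a sevenfold, obtained by gluing two cubic surface fibrations along a space of complete collineations. As an application, every finite abelian group of exponent dividing $6$ is the Brauer group of a smooth log Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer group of a smooth projective rationally connected complex variety $X$ is isomorphic to $\Tors H^3(X,\ZZ)$, and it vanishes when $X$ is stably rational. Artin and Mumford \cite{AM} found a unirational threefold for which it is non-zero. Saltman \cite{Saltman} and Bogomolov \cite{Bogomolov} showed that torsion of any prime order occurs on resolutions of quotients of projective spaces by finite groups.

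These examples start from singular varieties with positive anticanonical class, and resolving the singularities tends to destroy the positivity. It is much harder to have smoothness, positivity and torsion at the same time. Answering a question of Beauville, Ottem and Rennemo \cite{OR} achieved this with Fano varieties satisfying $H^3(X,\ZZ)=\ZZ/2$. Their class comes from the rulings of a quadric surface, and so is tied to the prime $2$. We know of no earlier example with odd torsion, either among Fano varieties or in the larger class of smooth \emph{log Fano} varieties, those carrying a klt boundary $\Delta$ with $-(K_X+\Delta)$ ample. Our main result provides examples in the latter class.

\begin{theorem}\label{thm:main}
For each $d\ge 7$, there is a smooth log Fano variety $X$ of dimension $d$ with $\Tors H^3(X,\ZZ)=\ZZ/3$.
\end{theorem}

Thus no property common to all smooth log Fano varieties can force the Artin--Mumford invariant to be a $2$-group. The theorem falls short of the corresponding statement for Fano varieties: our $-K_X$ is big but not nef (Remark \ref{rem:notnef}), and we do not know whether a Fano variety can have odd torsion in $H^3$.

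The construction starts from triples of traceless $3\times3$ matrices with $A+B+C=0$. Fixing the three characteristic polynomials gives a cubic surface. Letting them vary over $\PP^1$ gives a threefold $Y$ with a Brauer class of order $3$, defined away from the finitely many points where the matrices have a common invariant subspace. We do not blow up these points. We take two such threefolds, with the same characteristic polynomial for $A$ and with their bad points in different fibres. Over their fibre product we form the space $X$ of complete collineations intertwining the two matrices $A$. This space is smooth. It identifies the two Brauer classes but does not kill them. The positivity of $-K_X$ comes from the function $\tr(B_1B_2)$, which only makes sense once the two copies have been glued.

Combining this example with the fourfold of \cite{OR} gives the following.

\begin{theorem}\label{thm:six}
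Every finite abelian group of exponent dividing $6$ is the Brauer group of a smooth log Fano variety.
\end{theorem}

Several ingredients come from earlier work. The affine cubic surfaces are the quiver varieties of type $\widetilde E_6$ \cite{Kronheimer,CBH}. Brauer groups of cubic surfaces were determined by Swinnerton-Dyer \cite{SD}, and those of cubic surface bundles are studied in \cite{ABP,Pirutka}. Making a class unramified by splitting its difference with another class is a device of Artin--Mumford and Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. Smooth fourfolds contracting onto nodal threefolds appear in \cite{AW}. The space of intertwiners we use is the one in B\u alibanu's compactification of the universal centraliser \cite{Balibanu}. Finally, as in \cite{OR}, the Brauer class comes from a GIT presentation in which the group acts freely.

Section \ref{sec:matrices} describes the cubic surfaces and the collineations, and ends with the definition of the sevenfold (Definition \ref{def:X}). In Section \ref{sec:cohomology} we compute the Brauer group of its generic fibre over $\PP^1$. Section \ref{sec:X} shows that it is smooth and determines its Brauer group and canonical class. In Section \ref{sec:proof} we prove that it is log Fano, and deduce the two theorems.

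\subsection{Notation}
Varieties are defined over $\CC$. Fano varieties are smooth, and log Fano varieties are projective. We write $G=\PGL_3$ and $\fg=\mathfrak{sl}_3$, and let $\chi\colon\fg\to\fc=\AA^2$ be the map $A\mapsto(\tr A^2,\tr A^3)$, which records the characteristic polynomial. The group $\CC^*$ acts on $\fc$ with weights $2,3$. A matrix is \emph{regular} if it has a cyclic vector. We put $S=\PP^1$ and $K=\CC(S)$.

\section{Pairs of matrices and related varieties}\label{sec:matrices}

\subsection{Cubic surfaces}
For $(A,B)\in\fg^2$, put $C=-A-B$, and define
\[
\mu\colon\fg^2\longrightarrow\Lambda=\fc^3,\qquad \mu(A,B)=(\chi(A),\chi(B),\chi(C)).
\]
Let $R=\CC[\fg^2]^G$, graded by the degree in the matrix entries, which we call the \emph{weight}. It contains the elements
\[
z=\tr(A^2B),\qquad x=\tr(A^2B^2),\qquad y=\tr(A^2B^2AB)
\]
of weights $3,4,6$. By a theorem of Teranishi \cite{Teranishi} (see also \cite{ADS}), the traces of $A^2$, $AB$, $B^2$, $A^3$, $A^2B$, $AB^2$, $B^3$, $A^2B^2$ are algebraically independent, and $R$ is free with basis $1,y$ over the ring they generate. That ring is $\CC[\Lambda][x,z]$.

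\begin{lemma}\label{lem:equation}
After adding to $y$ an element of weight $6$ in $\CC[\Lambda]x+\CC[\Lambda]z$, we have
\[
R=\CC[\Lambda][x,y,z]/(x^3+yz^2+q),
\]
where $q$ has weight $12$, has degree $2$ in $x,y,z$, and contains $y^2$ with coefficient $1$.
\end{lemma}

\begin{proof}
There is a single relation, of weight $12$ and monic quadratic in $y$. At $0\in\Lambda$ it has the form $y^2+k_1yz^2+k_2z^4+k_3x^3$. Consider the pair $(E_{23}-E_{31},E_{31}-E_{12})$, its transpose, and the pair $(E_{12}+E_{23},E_{21}-E_{32})$, where the $E_{ij}$ are matrix units. All three lie in $\mu^{-1}(0)$, and $(x,y,z)$ takes the values $(0,0,1)$, $(0,-1,1)$ and $(-1,-1,0)$ on them. Hence $k_2=0$ and $k_1=k_3=1$.

The other monomials in $x,y,z$ occurring in the relation have weight at most $10$. The only such monomials of degree greater than $2$ are $xz^2$ and $z^3$, and these are absorbed into $yz^2$ by changing $y$.
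\end{proof}

Homogenising with a variable $w$ gives a family of cubic surfaces $\mathcal Y\subset\PP^3\times\Lambda$. The divisor $\mathcal D=\{w=0\}$ is the product of $\Lambda$ with the cuspidal cubic $x^3+yz^2=0$, and its complement is $\operatorname{Spec}R$. In particular all the surfaces are integral.

Near the cusp we use the functions $\xi=x/y$, $\eta=z/y$ and $\omega=w/y$. The equation there reads
\begin{equation}\label{eq:cusp}
\xi^3+\eta^2+(\text{unit})\cdot\omega=0.
\end{equation}
So $\mathcal Y\to\Lambda$ is smooth along all of $\mathcal D$, and $\xi,\eta$ are relative local coordinates at the cusp.

Call a pair \emph{reducible} if $A$ and $B$ have a common invariant subspace of dimension $1$ or $2$. Let $r\in\CC[\Lambda]$ be the product of the $27$ sums formed by choosing one eigenvalue from each of $A$, $B$, $C$.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}[(i)]
\item The reducible pairs have codimension at least $2$ in $\fg^2$, and $r$ vanishes on them.
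\item Every zero of $r$ is the image of a pair fixed by all $\diag(s,1,1)\in G$.
\item The pairs which are reducible, or for which $A$ is not regular, map onto a subset of $\mathcal Y$ which is finite over $\Lambda$. This subset is closed in $\mathcal Y$ and disjoint from $\mathcal D$.
\item The map $(A,B)\mapsto(A,\chi(B),\chi(C))$ is smooth at each irreducible pair for which $B$ and $C$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The reducible pairs have dimension at most $2+2\cdot6=14$. Each has a subrepresentation or quotient of dimension $1$, which gives three eigenvalues with sum zero.

(ii) Use three eigenvalues with sum zero for a $1\times1$ block. For the $2\times2$ block, take $A'$ upper triangular with off-diagonal entry $1$, and $B'$ lower triangular, with the remaining eigenvalues on the diagonals. Then $-A'-B'$ has the required trace, and the off-diagonal entry of $B'$ can be chosen to give it any determinant.

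(iii) These pairs form a closed $G$-stable cone, so their image is a closed cone in $\operatorname{Spec}R$. It is enough to show that only its vertex lies over $0\in\Lambda$. So let $A,B,C$ be nilpotent. If $A$ is not regular, then $A^2=0$ and $x=y=z=0$. If the pair is reducible, its semisimplification is zero, because two nilpotent $2\times2$ matrices with nilpotent sum have a common kernel.

(iv) At a point where the map is not smooth, there are polynomials $p_1,p_2$ of degree at most $2$, without constant term and not both zero, such that $p_1(B)-p_2(C)$ is scalar. Then $p_1(B)$ and $p_2(C)$ commute with both $B$ and $C$, so they are scalar by Schur's lemma. This contradicts regularity.
\end{proof}

\subsection{Cubic surface fibrations}\label{sec:fibrations}
Let $N$ be a variety with a $\CC^*$-equivariant map to $\fc^k$. A choice of $k$ sections of $\OO_S(2)\oplus\OO_S(3)$ defines a \emph{pullback}
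\[
\bigl(N\times_{\fc^k}(\AA^2- 0)\bigr)/\CC^*\longrightarrow S.
\]
Over either standard chart of $S$, this is the usual pullback along a polynomial map $\AA^1\to\fc^k$.

We always take the sections to be general. The set of polynomial maps in question is stable under translations of $\fc^k$, so Kleiman's theorem \cite{Kleiman} applies: pullback preserves smoothness, codimension and simple normal crossings. Moreover, an integral variety dominating $\fc^k$ is flat over the complement of a subset of codimension $2$, so its pullback is flat over $S$.

Fix three general sections $(a,b,c)$. Let $Y$, $D$ and $M^\circ$ be the pullbacks of $\mathcal Y$, $\mathcal D$ and $\fg^2$, and let $\sigma\subset D$ be the section of cusps. Then $Y\to S$ is a projective family of cubic surfaces. The variety $M^\circ$ is smooth and flat over $S$, and $A,B$ are sections of $\fg\otimes\OO_S(1)$ on it. The map $M^\circ\to Y-D$ is an affine quotient by $G$. By Luna's theorem \cite{Luna}, it is a $G$-torsor on the locus of irreducible pairs.

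By generality we also have the following.
\begin{enumerate}[(a)]
\item The discriminants of $a,b,c$ have simple zeros. Their zero sets and that of $r$ are pairwise disjoint.
\item The curves of eigenvalues of $A$, $B$ and $C$ are smooth plane cubics, mapping to $S$ with degree $3$.
\item No pair in $M^\circ$ is simultaneously diagonalisable.
\end{enumerate}
For (c), note that diagonal pairs have image of codimension $2$ in $\Lambda$. By (a) and (b), the field $K'$ obtained by adjoining all nine eigenvalues to $K$ has Galois group $\mathfrak S_3^3$.

Let $T\subset S$ be the zero set of $r\cdot\disc(b)\disc(c)$, and let $\fg_S$ be the pullback of $\chi\colon\fg\to\fc$ by $a$.

\begin{proposition}\label{prop:extension}
The map $M^\circ\to Y-D$ extends to an affine quotient $M\to Y$ by $G$ which is a torsor near $D$. The matrix $A$ extends to $M$ and is regular over $D$. The resulting map $M\to\fg_S$ is smooth over $S-T$, and its restriction to the preimage of $D-\sigma$ is smooth.
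\end{proposition}

\begin{proof}
Choose a neighbourhood $V$ of $D$ which is smooth over $S$ and misses the locus in Lemma \ref{lem:pairs}(iii). The torsor over $V-D$ defines an Azumaya algebra $\cA$ of degree $3$. The residue of its class along $D$ lies in $H^1(D-\sigma,\QQ/\ZZ)$. This group is zero, since $D-\sigma$ is an $\AA^1$-bundle over $\PP^1$. By purity \cite[Section 3.7]{CTS}, the class extends to $V$.

Write $\cA=\mathcal End(U)$ for a twisted vector bundle $U$ on $V-D$. Let $\widetilde S$ be the curve of eigenvalues of $A$, and let $\pi\colon V\times_S\widetilde S\to V$ be the projection. As $A$ is regular, $U=\pi_*L$ for a twisted line bundle $L$ on $\pi^{-1}(V-D)$. The variety $V\times_S\widetilde S$ is smooth, so the double dual of a coherent extension of $L$ is a twisted line bundle $\overline L$. Then $\mathcal End(\pi_*\overline L)$ is an Azumaya algebra on $V$ extending $\cA$, in which $A$ is everywhere regular. We glue its $G$-torsor to $M^\circ$.

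On $M^\circ$, the smoothness statement is Lemma \ref{lem:pairs}(iv). The preimages of $V$ and of $D-\sigma$ are smooth over $S$ and map equivariantly to the regular locus of $\fg_S$. That locus is smooth over $S$ with $G$-homogeneous fibres, so both maps are smooth.
\end{proof}

In particular $M$ is smooth. We continue to write $\cA$ for the extended algebra, which is defined away from the finitely many points of $Y$ given by reducible pairs.

\subsection{The matrix $B$ at infinity}
We work over a chart of $S$ with coordinate $t$, on which $\OO_S(1)$ is trivialised. Let $A(t)$ be the companion matrix with characteristic polynomial $a(t)$, so that the standard basis has the form $u,A(t)u,A(t)^2u$. Let $\ell$ be the last coordinate function in this basis, and let $u\otimes\ell$ be the corresponding matrix of rank $1$.

\begin{proposition}\label{prop:leading}
The section $B$ has at most a simple pole along $D$. Near each point of $\sigma$ there is an analytic trivialisation of $\cA$ in which $A=A(t)$ and
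\[
\omega B\equiv\eta\cdot(u\otimes\ell)\pmod{\xi^2,\ \xi\eta,\ \eta^2}.
\]
\end{proposition}

\begin{proof}
Let $v$ be either the valuation of $D$, or the monomial valuation along $\sigma$ with $v(\xi)=2$ and $v(\eta)=3$. In both cases $v$ is trivial on $K$, and $K$ is algebraically closed in the residue field. So $v$ has a unique extension to the function field of $Y_{K'}$, which is therefore Galois invariant. For a rational section $Q$ of $\cA$, let $v(Q)$ be the least valuation of its coordinates in a local basis of $\cA$.

Let $e_1,e_2,e_3\in K'[A]$ be the projections onto the eigenlines of $A$. The line bundles $e_i\cA e_j$ and $e_j\cA e_i$ are dual under the trace pairing, and they are interchanged by an element of the Galois group. For $Q$ defined over $K$, it follows that
\[
2v(e_iQe_j)=v(e_iQe_j)+v(e_jQe_i)=v(\tr(e_iQe_jQ)).
\]
Each $e_i$ is a $K'$-linear combination of $1,A,A^2$, so
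\begin{equation}\label{eq:valuation}
2v(Q)\ge\min_{0\le k,l\le2}v(\tr(A^kQA^lQ)).
\end{equation}
For $Q=B^n$, the traces on the right are elements of $R$ of weight at most $2n+4$.

Elements of weight at most $6$ have degree at most $2$ in $x,y,z$, hence at most a double pole along $D$. By \eqref{eq:valuation}, the pole of $B$ is at most simple.

Now let $v$ be the monomial valuation. By \eqref{eq:cusp} we have $v(\omega)=6$, so the affine coordinates $z,x,y$ have valuations $-3,-4,-6$. Then \eqref{eq:valuation} gives $v(B)\ge-3$ and $v(B^2)\ge-4$. The section $\beta=\omega B$ has no pole near $\sigma$, and it satisfies $v(\beta)\ge3$ and $v(\beta^2)\ge8$. Hence $\beta\equiv\eta e$ modulo $(\xi^2,\xi\eta,\eta^2)$, where $e$ is a section of $\cA|_\sigma$ with $e^2=0$.

We have $\tr\beta=0$, $\tr(A\beta)=\omega\tr(AB)$ and $\tr(A^2\beta)=\eta$, and $\tr(AB)$ is a function of $t$. Therefore
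\[
\tr e=\tr(Ae)=0,\qquad \tr(A^2e)=1.
\]
So $e$ has rank $1$ at every point, and locally $e=u\otimes\ell$ for a vector $u$ and a covector $\ell$ with $\ell(u)=\ell(Au)=0$ and $\ell(A^2u)=1$. The matrix $(\ell(A^{i+j}u))_{0\le i,j\le2}$ is invertible, so $u,Au,A^2u$ is a basis. Extending $u$ to a neighbourhood in $Y$ gives the required trivialisation.
\end{proof}

\subsection{Complete collineations}\label{sec:collineations}
Let $\overline G\subset\PP^8\times\PP^8$ be the closure of the set of pairs $([g],[g^{-1}])$ with $g\in G$. We write its points as $(\phi,\psi)$. The group $G^2$ acts by
\[
(g_1,g_2)\cdot(\phi,\psi)=(g_2\phi g_1^{-1},\,g_1\psi g_2^{-1}).
\]
This is the wonderful compactification of $G$ \cite{DCP}. It is the blow-up of $\PP^8$ along the matrices of rank $1$, and $\psi$ is the adjugate of $\phi$ when $\phi$ has rank at least $2$. The boundary $E=E_1+E_2$ has simple normal crossings, where $E_1$ and $E_2$ are the loci on which $\phi$, respectively $\psi$, has rank $1$. There are four orbits, all met by the transversal slice
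\[
\phi=\diag(1,s_1,s_1s_2),\qquad\psi=\diag(s_1s_2,s_2,1).
\]
The product $\phi\psi$ is scalar and defines a section of $\OO(1,1)$ with divisor $E$. The divisor of $\det\phi$ is $2E_1+E_2$. So we have $G^2$-linearised line bundles
\begin{equation}\label{eq:bundles}
\OO(1,1)=\OO(E),\qquad\OO(4,1)=\OO(3E_1+2E_2).
\end{equation}

Define
\[
\cT=\{(\phi,\psi,A_1,A_2)\in\overline G\times\fg\times\fg\mid \phi A_1=A_2\phi,\ A_1\psi=\psi A_2\}.
\]
On the slice above, these linear equations have rank $8$ at every point. So $\cT$ is a vector bundle over $\overline G$. (It is the log cotangent bundle used in \cite{Balibanu}.) By density, $\chi(A_1)=\chi(A_2)$ on $\cT$.

Suppose that $A_1=A_2$ is diagonal with distinct eigenvalues. The equations then say that $\phi$ and $\psi$ are diagonal, so the fibre of $\cT$ is the toric del Pezzo surface of degree $6$,
\[
P=\{\phi_1\psi_1=\phi_2\psi_2=\phi_3\psi_3\}\subset\PP^2\times\PP^2.
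\]
The divisor $E|_P$ is its hexagon of lines, and each $E_i|_P$ consists of three alternate sides. By equivariance, $\cT\to\fg\times_\fc\fg$ is an \'etale locally trivial $P$-bundle where the eigenvalues are distinct. In particular every stratum of $(\cT,E)$ dominates $\fc$.

Let $\cT_S$ be the pullback of $\cT$ by $a$. It is smooth, $E$ has simple normal crossings on it, and all its strata are flat over $S$.

\subsection{The main example}
Choose five general sections $a,b_1,c_1,b_2,c_2$. Applying Section \ref{sec:fibrations} to $(a,b_j,c_j)$ gives $Y_j$, $D_j$, $\sigma_j$, $M_j$, $\cA_j$ and $T_j$ for $j=1,2$. By generality, the sets $T_1$ and $T_2$ are disjoint from each other and from the zeros of $\disc(a)$. Put
\[
W=M_1\times_{\fg_S}\cT_S\times_{\fg_S}M_2\ \subset\ (M_1\times_SM_2)\times\overline G.
\]

\begin{definition}\label{def:X}
Let $X$ be the GIT quotient of $W$ by $G^2$, taken relative to $Y_1\times_SY_2$ and with respect to $\OO(4,1)$.
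\end{definition}

Thus $X$ is projective over $Y_1\times_SY_2$, and there is an affine quotient map $W^{ss}\to X$. Where both $M_j\to Y_j$ are torsors, every point of $W$ is semistable and $X$ is obtained from $W$ by descent.

We use the same symbols $D_1,D_2,E_1,E_2$ for the induced divisors on $W$ and $X$. We write
\[
\partial=D_1+D_2+E,
\]
we let $\Sigma_j\subset X$ be the preimage of $\sigma_j$, and we let $F$ be a general fibre of $X\to S$.

\section{Cohomology computations}\label{sec:cohomology}
In this section we compute the Brauer group of the generic fibre $X_K$. We first treat a single fibration $Y$. The input is the stabiliser of a reducible pair, which controls both the Galois action on the Picard group and the class of $\cA$.

\subsection{The generic cubic surface}
The surface $Y_K$ is smooth, since $M_K$ is smooth and is a torsor over it. Let $\alpha\in\Br(Y_K)$ be the class of $\cA$.

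Choose a zero $t_0\in S$ of $r$. By Lemma \ref{lem:pairs}(ii), there is a point $m\in M^\circ$ over $t_0$ fixed by the one-parameter subgroup
\[
\gamma(s)=\diag(s^2,s^{-1},s^{-1})\in\SL_3.
\]
Let $O\subset K'$ be a valuation ring lying over $t_0$. It is unramified over $S$ by Section \ref{sec:fibrations}(a), so $M^\circ_O$ is regular.

\begin{lemma}\label{lem:weight}
Let $N$ be an $\SL_3$-linearised line bundle on $M^\circ_O$. If some positive power of $N$ is equivariantly trivial on $M^\circ_{K'}$, then $\gamma$ acts trivially on the fibre $N_m$.
\end{lemma}

\begin{proof}
The special fibre is a divisor, and the reducible pairs have codimension at least $2$ in $M^\circ$. So the irreducible pairs are dense in the special fibre. They form a $G$-torsor over an open subset of an integral cubic surface, and hence the special fibre is irreducible.

An invariant generic trivialisation of a power of $N$ has divisor supported on this fibre. After taking a further power and multiplying by a power of a uniformiser, we obtain an invariant section which does not vanish at $m$.
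\end{proof}

\begin{proposition}\label{prop:cubic}
Let $\overline Y$ be the geometric generic fibre of $Y\to S$. Then
\[
\Br(Y_K)\cong H^1(K,\Pic\overline Y)\cong\ZZ/3,
\]
and $\alpha$ is a generator.
\end{proposition}

\begin{proof}
The eigenlines of $A$ give linearised line bundles $L_1,L_2,L_3$ on $M^\circ_O$. After reordering, $\gamma$ acts on their fibres at $m$ with weights $2,-1,-1$. Each $L_i\otimes L_j^{-1}$ descends to $Y_{K'}-D$, and $L_1\otimes L_2^{-1}$ has infinite order there by Lemma \ref{lem:weight}. The units on $\overline Y-D$ are constant, so it still has infinite order on $\overline Y-D$.

These classes therefore span a copy of the standard two-dimensional representation of the first factor of $\mathfrak S_3^3$ in $\Pic(\overline Y-D)_\QQ$. The same argument applies to $B$ and $C$. The three representations are irreducible and pairwise non-isomorphic, and $\Pic(\overline Y-D)$ has rank $6$. So $\Pic(\overline Y-D)_\QQ$ is their direct sum. It follows that the Galois group acts on $\Pic\overline Y$ through $\mathfrak S_3^3$, with invariants $\ZZ D$. In particular
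\begin{equation}\label{eq:pic}
\Pic(Y_K-D)=0.
\end{equation}

Each transposition acts as a reflection in the Weyl group of $E_6=D^\perp$, and hence as the reflection $s_\rho$ in a root $\rho$. These roots span a sublattice $A_2^{\oplus3}\subset E_6$, whose index is $3$ since the discriminants are $27$ and $3$. As $\Pic\overline Y$ is unimodular, we have $(s_\rho-1)\Pic\overline Y=\ZZ\rho$. So the group of coinvariants is $\Pic\overline Y/A_2^{\oplus3}$, with torsion subgroup $\ZZ/3$. For a lattice with a finite group action, the torsion in the coinvariants is dual to $H^1$ of the dual lattice. Hence $H^1(K,\Pic\overline Y)=\ZZ/3$.

Since $\Br(K)=0$ and $\Br(\overline Y)=0$, the group $\Br(Y_K)$ injects into $H^1(K,\Pic\overline Y)$. It remains to show that $\alpha\ne0$.

Suppose that $\cA=\mathcal End(U)$ for an untwisted vector bundle $U$ on $Y_K$. Then $N=\mathcal Hom_\cA(U,\OO^3)$ is a linearised line bundle on $M^\circ_K$ on which the centre of $\SL_3$ acts faithfully. Extend its pullback to $M^\circ_O$ by taking the double dual of an equivariant coherent extension. The cube $N^3$ descends to $Y_K-D$, where it is trivial by \eqref{eq:pic}. So $\gamma$ acts trivially on $N_m$ by Lemma \ref{lem:weight}. This is impossible, because the image of $\gamma$ contains the centre.
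\end{proof}

\subsection{The generic fibre of $X$}
The variety $X_K$ is a $P$-bundle over $Y_{1,K}\times Y_{2,K}$. Let $\alpha_j$ be the class of $\cA_j$.

\begin{proposition}\label{prop:generic}
We have $\Br(X_K)=\ZZ/3$, generated by $\alpha_1=\alpha_2$.
\end{proposition}

\begin{proof}
The Brauer group of $Y_{1,K}\times Y_{2,K}$ injects into $H^1(K,\Pic\overline Y_1\oplus\Pic\overline Y_2)$. By Proposition \ref{prop:cubic}, it is $(\ZZ/3)^2$ with basis $\alpha_1,\alpha_2$.

Write $\cA_j=\mathcal End(U_j)$ with $U_j$ twisted by $\alpha_j$. The maps $\phi\colon U_1\to U_2$ with $\phi A_1=A_2\phi$ form a vector bundle of rank $3$, twisted by $\alpha_2-\alpha_1$. Forgetting $\psi$ gives a birational morphism from $X_K$ to the associated Brauer--Severi scheme. The Brauer group of a Brauer--Severi scheme over a smooth variety is that of the base modulo the class of the scheme \cite[Chapter II]{Gabber}. The result follows by birational invariance.
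\end{proof}

\section{The variety $X$}\label{sec:X}

\subsection{Smoothness}

\begin{proposition}\label{prop:smooth}
The map $W^{ss}\to X$ is a $G^2$-torsor, and $X$ is a smooth projective variety of dimension $7$. Outside $\Sigma_1\cup\Sigma_2$, the divisor $\partial$ has simple normal crossings and all its strata are flat over $S$.
\end{proposition}

\begin{proof}
We first prove smoothness, normal crossings and flatness on $W$. Over $S-(T_1\cup T_2)$, Proposition \ref{prop:extension} shows that $W\to\cT_S$ is smooth, and that $D_1+D_2$ has relative normal crossings away from the cusps. So the claims follow from those for $(\cT_S,E)$.

Near a point of $T_1$, the eigenvalues of $A$ are distinct, so $W\to M_1\times_SM_2$ is a $P$-bundle. Moreover $M_2\to S$ is smooth there. So $W\to M_1$ is smooth, and $D_2+E$ has relative normal crossings away from the cusp. The claims now follow from those for $(M_1,D_1)$. The points of $T_2$ are treated in the same way.

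Next we show that a point of $W$ fixed by some $(g_1,g_2)\ne(1,1)$ is unstable. By symmetry we may assume $g_1\neq1$; interchanging the two factors only exchanges the roles of $\phi$ and $\psi$ below. The pair $(A_1,B_1)$ is then reducible, so the point lies over $T_1$. Here $M_2\to Y_2$ is a torsor, so $g_2=1$.

We may assume that $A_1=A_2$ is diagonal with distinct eigenvalues. Then $g_1$ is diagonal. It cannot have three distinct eigenvalues, since $B_1$ would be diagonal too, contrary to Section \ref{sec:fibrations}(c). After reordering, $g_1=\diag(s,1,1)$ with $s\ne1$, and $(A_1,B_1)$ is fixed by the whole subgroup $\gamma$.

Since $g_1$ fixes $(\phi,\psi)\in P$, each of $\phi$ and $\psi$ is supported either on the first coordinate or on the last two. So $\gamma$ fixes $(\phi,\psi)$ as well. It acts on $\phi$ with weight $-2$ or $1$, and on $\psi$ with weight $2$ or $-1$. Up to sign, its weight on $\OO(4,1)$ is one of $-6,-9,6,3$. None of these is zero, so the point is unstable.

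Thus $G^2$ acts on $W^{ss}$ with trivial stabilisers. By Luna's theorem \cite{Luna}, $W^{ss}\to X$ is a torsor, and the local statements descend to $X$. Finally, $X$ is flat over $S$ with generic fibre a $P$-bundle over a product of cubic surfaces, so it is irreducible of dimension $7$.
\end{proof}

We also need the local structure along $\Sigma_1$. In the trivialisation of Proposition \ref{prop:leading}, the matrix $A_1$ depends only on $t$. Neither the equations of $W$ nor the remaining quotient by $G$ involve the coordinates $\xi_1,\eta_1$ on $Y_1$. So near a point of $\Sigma_1$ there is an analytic product decomposition
\begin{equation}\label{eq:product}
X\cong\AA^2_{\xi_1,\eta_1}\times\Sigma_1,\qquad D_1=\{\xi_1^3+\eta_1^2=0\},
\end{equation}
in which $D_2$, $E$ and the map to $S$ are pulled back from $\Sigma_1$. Comparing with the points where $\xi_1^3+\eta_1^2\ne0$, we see that $\Sigma_1$ is smooth. Outside $\Sigma_2$, the divisor $(D_2+E)|_{\Sigma_1}$ has simple normal crossings, with strata flat over $S$.

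Similarly, near a point of $\Sigma_1\cap\Sigma_2$ we have
\begin{equation}\label{eq:product2}
X\cong\AA^2_{\xi_1,\eta_1}\times\AA^2_{\xi_2,\eta_2}\times Z,\qquad
Z=\{(t,\phi,\psi)\mid\phi,\psi\text{ commute with }A(t)\},
\end{equation}
where $(\phi,\psi)\in\overline G$. Here $Z$ is a smooth threefold on which $E$ has simple normal crossings.

\subsection{The Brauer group and the canonical class}

\begin{proposition}\label{prop:brauer}
We have $\Br(X)=\ZZ/3$.
\end{proposition}

\begin{proof}
Since $X$ is smooth, $\Br(X)$ injects into $\Br(X_K)$. The generator $\alpha_1$ in Proposition \ref{prop:generic} extends to $X$, as the class of the $G$-torsor obtained from $W^{ss}\to X$ via the first projection $G^2\to G$.
\end{proof}

\begin{proposition}\label{prop:canonical}
We have $-K_X\sim\partial+F$. There is an effective ample divisor with support $\partial+F$.
\end{proposition}

\begin{proof}
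Outside $\partial$ the matrix $\phi$ is invertible, and we can use it to identify $A_1$ with $A_2$. So $X-\partial$ is the quotient, by a free action of $G$, of a smooth open subset of the variety of triples $(A,B_1,B_2)$ satisfying
\[
\chi(A)=a,\qquad\chi(B_j)=b_j,\qquad\chi(-A-B_j)=c_j\qquad(j=1,2).
\]
These equations form an invariant section of $(\OO_S(2)\oplus\OO_S(3))^{\oplus5}$ on the total space of $\fg^3\otimes\OO_S(1)$, and the open subset has the expected dimension $15$. By adjunction, its canonical bundle is $\OO_S(-2-24+25)=\OO_S(-1)$. The group $G$ acts trivially on $\det\fg$. Hence $K_X+\partial+F$ is linearly equivalent to a divisor supported on $\partial$.

Every component of $\partial$ dominates $S$. The Galois group permutes the three sides in $E_i|_P$ transitively, so the components are $D_1,D_2,E_1,E_2$. The geometric generic fibre $\overline X$ is a toric bundle over $\overline Y_1\times\overline Y_2$ with toric boundary $E$, and $D_j$ is anticanonical on $\overline Y_j$. Therefore $K_{\overline X}+\partial\sim0$. The four components are linearly independent in $\Pic\overline X$, since $E_1$ and $E_2$ are independent on $P$. It follows that $K_X+\partial+F\sim0$.

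By \eqref{eq:bundles}, the divisor $3E_1+2E_2$ is ample over $Y_1\times_SY_2$, on which $D_1+D_2$ is ample over $S$. So $3E_1+2E_2+k(D_1+D_2)+nF$ is ample for $n\gg k\gg0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:six}}\label{sec:proof}
The pair $(X,\partial)$ is not log canonical along $\Sigma_1\cup\Sigma_2$, so we need other anticanonical divisors there. The following standard lemma lets us choose a different one at each point.

\begin{lemma}\label{lem:criterion}
Let $X$ be a smooth projective variety. Suppose that for each $p\in X$ there is an effective $\QQ$-divisor $\Gamma\sim_\QQ-K_X$ such that $(X,\Gamma)$ is log canonical at $p$, and such that the support of $\Gamma$ contains the support of an effective ample divisor. Then $X$ is log Fano.
\end{lemma}

\begin{proof}
Fix $p$, and choose an effective ample $\QQ$-divisor $H\le\Gamma$. For small $\epsilon>0$, the divisor $\Gamma'=(1-\epsilon)(\Gamma-H)$ is klt at $p$, and
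\[
-K_X-\Gamma'\sim_\QQ\epsilon\Gamma+(1-\epsilon)H
\]
is ample. Fix an ample divisor $H_0$. For every small rational $\delta>0$, adding a general ample $\QQ$-divisor to $\Gamma'$ gives an effective $\Delta_p\sim_\QQ-K_X-\delta H_0$ which is klt on a neighbourhood of $p$ independent of $\delta$.

Finitely many such neighbourhoods cover $X$, so we may use the same $\delta$ for all of them. For $n$ sufficiently divisible, the corresponding divisors $n\Delta_p$ span a linear system. If $n\Delta$ is a general member, then $(X,\Delta)$ is klt everywhere \cite[Theorem 4.8]{Kollar}, and $-(K_X+\Delta)\sim_\QQ\delta H_0$ is ample.
\end{proof}

We return to the sevenfold $X$. By Proposition \ref{prop:leading}, the expression
\[
\tr(B_1\psi B_2\phi)
\]
is an invariant rational section of $\OO(1,1)\otimes\OO_S(2)$ on $W$, with at most simple poles along $D_1$ and $D_2$. It is not identically zero, by \eqref{eq:theta} below. So it defines a divisor $\Theta\in|\partial+2F|$. Put
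\[
\Gamma_{12}=\tfrac23\partial+\tfrac13\Theta+\tfrac13F\ \sim_\QQ\ \partial+F\ \sim\ -K_X.
\]

\begin{proposition}\label{prop:doublecusp}
The pair $(X,\Gamma_{12})$ is log canonical at each point of $\Sigma_1\cap\Sigma_2$ outside $F$.
\end{proposition}

\begin{proof}
Use the decomposition \eqref{eq:product2}, and give $\xi_j$ and $\eta_j$ the weights $2$ and $3$. By Proposition \ref{prop:leading}, a local equation for $\Theta$ is
\begin{equation}\label{eq:theta}
\eta_1\eta_2\,\ell(\phi u)\,\ell(\psi u)+(\text{terms of weight at least }7).
\end{equation}
Rescale $(\xi_j,\eta_j)$ to $(s^2\xi_j,s^3\eta_j)$ and let $s\to0$. This preserves $\partial$ and degenerates \eqref{eq:theta} to its first term. By semicontinuity of the log canonical threshold \cite[Theorem 3.1]{DK}, it is enough to show that the limit pair is log canonical.

The limit is the product of two copies of
\[
\bigl(\AA^2,\ \tfrac23\{\xi^3+\eta^2=0\}+\tfrac13\{\eta=0\}\bigr)
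\]
with the pair
\[
\bigl(Z,\ \tfrac23E+\tfrac13(Z_\phi+Z_\psi)\bigr),\qquad Z_\phi=\{\ell(\phi u)=0\},\quad Z_\psi=\{\ell(\psi u)=0\}.
\]
The usual three blow-ups of the cusp give a log resolution of the first pair. The exceptional curves have log discrepancies $\frac13,\frac13,0$, so this pair is log canonical.

For the second pair, $\phi$ and $\psi$ are polynomials of degree at most $2$ in $A(t)$, and $\ell(\phi u)$ and $\ell(\psi u)$ are their coefficients of $A(t)^2$. On $Z_\phi$ we therefore have $\phi=k_0+k_1A(t)$. This matrix has rank at least $2$, because $A(t)$ is regular. So near $Z_\phi$, the map $(t,\phi,\psi)\mapsto(t,\phi)$ identifies $Z$ with an open subset of $\AA^1\times\PP^2$, and $Z_\phi$ is smooth. By symmetry $Z_\psi$ is smooth.

By Cayley--Hamilton, the coefficient of $A(t)^2$ in the adjugate of $k_0+k_1A(t)$ is $k_1^2$. Hence $Z_\phi$ and $Z_\psi$ meet only along the curve $\phi=1$, which is disjoint from $E$. Near $E$, the boundary is thus a convex combination of the log canonical divisors $E$ and $Z_\phi+Z_\psi$. Away from $E$, it is bounded by the average of the smooth divisors $Z_\phi$ and $Z_\psi$. In both cases it is log canonical.
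\end{proof}

We can now prove Theorem \ref{thm:main} in the following more precise form.

\begin{theorem}\label{thm:precise}
The variety $X$ of Definition \ref{def:X} is a smooth log Fano sevenfold with
\[
\Tors H^3(X,\ZZ)\cong\Br(X)=\ZZ/3.
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:criterion}. Fix $p\in X$ and choose $F$ not containing $p$. All the divisors $\Gamma$ used below contain $\partial+F$ in their support, so by Proposition \ref{prop:canonical} we only have to check that they are log canonical at $p$.

If $p\notin\Sigma_1\cup\Sigma_2$, we take $\Gamma=\partial+F$ and use Proposition \ref{prop:smooth}. If $p\in\Sigma_1\cap\Sigma_2$, we take $\Gamma=\Gamma_{12}$ and use Proposition \ref{prop:doublecusp}.

By symmetry, the remaining case is $p\in\Sigma_1-\Sigma_2$. The coordinate $y$ on $Y_1$ defines a divisor $H_1\in|D_1+6F|$ disjoint from $\Sigma_1$. Put
\[
\Gamma_1=\tfrac56D_1+\tfrac16H_1+D_2+E\ \sim_\QQ\ -K_X.
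\]
By \eqref{eq:product}, near $p$ the pair $(X,\Gamma_1)$ is the product of $(\AA^2,\frac56\{\xi^3+\eta^2=0\})$ with a simple normal crossing pair. The first factor is log canonical, and the origin is its only log canonical centre. So $(X,\Gamma_1)$ is log canonical at $p$, and every log canonical centre through $p$ is a component of an intersection of some of $\Sigma_1,D_2,E_1,E_2$.

Such a centre dominates $S$. In the geometric generic fibre it therefore contains a stratum of the toric bundle over one of
\[
\overline Y_1\times\overline Y_2,\qquad\sigma_1\times\overline Y_2,\qquad\overline Y_1\times D_2,\qquad\sigma_1\times D_2.
\]
All four contain the point $(\sigma_1,\sigma_2)$, so the centre meets $\Sigma_1\cap\Sigma_2$ outside $F$. By Proposition \ref{prop:doublecusp}, the pair $(X,\Gamma_{12})$ is log canonical at its generic point.

Take a log resolution of $\Gamma_1+\Gamma_{12}$, and consider the finitely many exceptional divisors and strict transforms whose images contain $p$. Each of them either has positive log discrepancy for $\Gamma_1$, or has log discrepancy zero for $\Gamma_1$ and non-negative log discrepancy for $\Gamma_{12}$. Hence $\Gamma=(1-\epsilon)\Gamma_1+\epsilon\Gamma_{12}$ is log canonical at $p$ for small $\epsilon>0$.

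This proves that $X$ is log Fano. By Kawamata--Viehweg vanishing $H^2(X,\OO_X)=0$, so $\Br(X)\cong\Tors H^3(X,\ZZ)$. This group is $\ZZ/3$ by Proposition \ref{prop:brauer}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:six}]
A product of smooth log Fano varieties is log Fano. Such varieties are rationally connected \cite{Zhang}, hence simply connected. So $H_2(-,\ZZ)$ is additive on their products, and therefore so is $\Tors H^3(-,\ZZ)$.

For Theorem \ref{thm:main}, take $X\times\PP^{d-7}$. A finite abelian group of exponent dividing $6$ has the form $(\ZZ/2)^k\oplus(\ZZ/3)^l$. It is the Brauer group of $X_0^k\times X^l$, where $X_0$ is the Fano fourfold with $H^3(X_0,\ZZ)=\ZZ/2$ of \cite[Theorem 1.1]{OR}.
\end{proof}

\begin{remark}\label{rem:notnef}
The divisor $-K_X$ is not nef. In Proposition \ref{prop:leading}, the vector $u$ is determined along $\sigma$ up to a scalar. So the curves $\phi=1$ in the local models $Z$ glue to a section of $X\to S$ lying in $\Sigma_1\cap\Sigma_2$. This section is disjoint from $E$ and from the divisors $H_j\in|D_j+6F|$. Its anticanonical degree is therefore $-6-6+1=-11$.
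\end{remark}

\subsection{Open questions}
Two questions are left open by these results.

\begin{question}
Is there a Fano variety, or at least a smooth projective variety with $-K_X$ nef and big, with odd torsion in $H^3(X,\ZZ)$?
\end{question}

\begin{question}
Is every finite abelian group the Brauer group of a smooth log Fano variety?
\end{question}

The gluing construction makes sense for matrices of any size. What is special to $3\times3$ matrices in our argument is the compactification by cubic surfaces, which is smooth at infinity and has no reducible pairs accumulating there.

\end{document}
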